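# Partial model categories are fibrant relative categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Ozornova proved that the weak equivalences of a partial model category form a Thomason fibrant category. They asked whether the partial model category itself is fibrant in the Barwick–Kan model structure, and expected a negative answer. We prove that it is, even without functorial factorizations. The same holds, given two-out-of-six, for 3-arrow calculi, categories of cofibrant objects and calculi of fractions. These results and Meier's theorem on fibration categories all follow from one elementary axiom. We also characterize the fibrant relative categories satisfying two-out-of-three, and show that Thomason fibrancy is neither self-dual nor finitely axiomatizable.

## 1. Introduction

All categories are small, after enlarging the universe if necessary. A *relative category* is a category $M$ with a subcategory $W$ of *weak equivalences* containing all objects. It satisfies *two-out-of-six* if $gf,hg\in W$ implies $f,g,h\in W$. This implies two-out-of-three.

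A category $C$ is *Thomason fibrant* if $\mathrm{Ex}^2NC$ is a Kan complex [Th]. A relative category is *Barwick–Kan fibrant* if its subdivided nerve $N_\xi M$, recalled in §2, is a complete Segal space [BK1]. The zeroth space of $N_\xi M$ is $\mathrm{Ex}^2NW$. So Barwick–Kan fibrancy of $M$ implies Thomason fibrancy of $W$.

### Previous results

A *partial model category* [BK2] is a relative category with two-out-of-six and with classes $U,V\subset W$ such that pushouts of maps in $U$ exist and lie in $U$, pullbacks of maps in $V$ exist and lie in $V$, and weak equivalences factor functorially as $vu$ with $u\in U$, $v\in V$.

- Latch, Thomason and Wilson [LTW] observed that $\mathrm{Ex}\,NC$ is Kan exactly when $C$ has a left calculus of fractions with respect to itself.
- Meier and Ozornova [MO] proved that $W$ is Thomason fibrant for every partial model category. Their Question 3 asks whether $M$ is Barwick–Kan fibrant, with the comment "This does not seem to be true".
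- Meier [Me] proved that fibration categories with two-out-of-six, and their homotopically full subcategories, are Barwick–Kan fibrant. (A full subcategory is *homotopically full* if it is closed under weak equivalence.) This is the strongest result known to me. Its proof uses Reedy fibrant replacement and does not cover partial model categories. For cofibration categories it gives fibrancy only in a different, conjugate, model structure.

### New results

**Theorem A.** *Let $(M,W)$ satisfy two-out-of-three and one of the following conditions.*

1. *Every weak equivalence is a composite $vu$ of weak equivalences such that all pushouts of $u$ and all pullbacks of $v$ exist and lie in $W$. No functoriality is assumed.*
2. *$M$ has a 3-arrow calculus in the sense of Dwyer, Hirschhorn, Kan and Smith.*
3. *$M$ is a category of cofibrant objects in the sense of Brown.*
4. *$W$ admits a left or a right calculus of fractions in the sense of Gabriel and Zisman.*

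*Then $W$ is Thomason fibrant, and $M$ is Barwick–Kan fibrant if and only if it satisfies two-out-of-six. In particular, every partial model category is Barwick–Kan fibrant.*

This weakens the hypotheses of the main theorem of [MO] and strengthens its conclusion. It is a consequence of a more general statement.

Let $P$ be a finite poset and $F\colon P\to M$ a functor. A *cone* on $F$ is a diagram of functors
$$c\xrightarrow{\ \lambda\ }G\xleftarrow{\ w\ }F$$
in which $c$ is constant and $w$ is an objectwise weak equivalence. The cone is *rooted at* $p\in P$ if $\lambda_p\in W$. We call $F$ *rooted at $p$* if it has such a cone. The *transport axiom* is:

> **(T)** For every finite poset $P$, every $p\in P$ and every $\alpha\colon F\to F'$ in $M^P$ with $\alpha_p\in W$: if $F$ is rooted at $p$, then so is $F'$.

**Theorem B.** *The conclusions of Theorem A hold for every relative category satisfying two-out-of-three and (T). Axiom (T) holds under the hypotheses of Theorem A and for the fibration categories of [Me]. It passes to homotopically full subcategories.*

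We also obtain necessary and sufficient conditions. The notation is explained in §2: $H^n_k$ is the twice subdivided horn, and $X$ is the zeroth row of $N_\xi M$.

**Theorem C.** *(i) If $(M,W)$ satisfies two-out-of-three, the following are equivalent.*

- *(a) $M$ is Barwick–Kan fibrant.*
- *(b) $M$ satisfies two-out-of-six and $X$ is a quasi-category.*
- *(c) $M$ satisfies two-out-of-six, and for $0<k<n$ every admissible functor $H^n_k\to M$ is rooted at the initial vertex $\mathbf 0$.*

*(ii) A category $C$ is Thomason fibrant if and only if the following holds whenever $P$ is the poset of chains of simplices of a nonempty finite simplicial complex. For every zigzag $c\to G\leftarrow F\to F'$ in $C^P$ with $c$ constant, there is a zigzag $c'\to G'\leftarrow F'$ with $c'$ constant.*

The lifting criterion of [Me] is a sufficient condition for Reedy fibrancy of $N_\xi M$, and the Segal and completeness conditions are established there separately. Condition (c) gives all three and is also necessary.

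Finally, no finite list of axioms like those of Gabriel and Zisman can replace the condition in (ii). Let $Z_m$ be the fence $0\to1\leftarrow2\to\cdots$ with objects $0,\dots,m$.

**Theorem D.** *(i) Let $n\ge1$ and $Z=Z_{2^n}$. Then $\mathrm{Ex}^nNZ$ is Kan, while $\mathrm{Ex}^{n-1}NZ$ and $\mathrm{Ex}^nN(Z^{op})$ are not.*

*(ii) For $n\ge2$, the class of categories $C$ with $\mathrm{Ex}^nNC$ Kan is not finitely axiomatizable in first-order logic. In particular, it is not defined by injectivity with respect to finitely many functors between finitely presentable categories.*

Part (i) answers Question 4 of [MO]. It also proves Beke's Conjecture 3.4 [Be] for categories; we do not treat his refinement to monoids. Part (ii) disproves his Conjecture 3.3.

The reduction of horn filling to cones in Lemma 3.3 adapts [MO, Lemma 4.2] and [Me]. Changing a monotone map one value at a time, as in Proposition 4.1, is a standard device from the theory of finite spaces; see [BM].

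## 2. Preliminaries

Until the end of §5, $(M,W)$ satisfies two-out-of-three.

For a finite poset $Q$, let $\mathrm{sd}\,Q$ be the poset of nonempty chains in $Q$, ordered by inclusion. Monotone maps act by taking images, and $N\,\mathrm{sd}\,Q=\mathrm{Sd}\,NQ$. Put $\xi Q=\mathrm{sd}\,\mathrm{sd}\,Q$. There is a natural monotone map
$$\varphi\colon\xi Q\to Q,\qquad \varphi(A)=\max_{S\in A}\,\min S .$$
Thus $\varphi(A)$ is the least element of the smallest member of $A$. A functor from a subposet of $\xi Q$ to $M$ is *admissible* if it sends $A\le B$ into $W$ whenever $\varphi A=\varphi B$.

The set $(N_\xi M)_{p,q}$ consists of the functors $\xi([p]\times[q])\to M$ that send $A\le B$ into $W$ whenever $\varphi A$ and $\varphi B$ have the same first coordinate. Put $X=(N_\xi M)_{\bullet,0}$. So $X_n$ is the set of admissible functors $\xi[n]\to M$.

The poset of faces of the horn $\Lambda^n_k$ is
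$$L^n_k=\{\,\emptyset\ne S\subset[n] : S\cup\{k\}\neq[n]\,\}.$$
Put $H^n_k=\mathrm{sd}\,L^n_k\subset\xi[n]$. If $k<n$, it contains $\mathbf 0=\{\{0\}\}$.

Maps $NQ\to X$ correspond naturally to admissible functors $\xi Q\to M$. Indeed, $NQ$ is glued from the simplices given by the chains $\sigma\subset Q$. Correspondingly, $\xi Q$ is covered by the downward closed subposets $\xi\sigma$, and $\xi\sigma\cap\xi\tau=\xi(\sigma\cap\tau)$. In the same way, maps $\Lambda^n_k\to X$ correspond to admissible functors $H^n_k\to M$.

We use two results of Joyal and Tierney.

**(JT1)** If $Y$ is a complete Segal space, then $Y_{\bullet,0}$ is a quasi-category [JT, Theorem 4.11].

**(JT2)** If $X$ is a quasi-category, the simplicial space whose $p$th space is the maximal Kan complex in $X^{\Delta^p}$ is a complete Segal space [JT, Proposition 4.10].

Equivalences in $X^{\Delta^p}$ are detected objectwise [Ci2, §3.5]. Hence the $(p,q)$-simplices in (JT2) are the maps $\Delta^p\times\Delta^q\to X$ that send every edge with constant first coordinate to an equivalence.

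## 3. The fibrancy criterion

An edge $e$ of $X$ is a zigzag
$$x\xrightarrow{\sim}\cdot\xleftarrow{\sim}\cdot\longrightarrow\cdot\xleftarrow{\sim}y,$$
whose third arrow is the image of $\{\{0,1\}\}\le\{\{1\},\{0,1\}\}$. Call $e$ *marked* if this arrow also lies in $W$. Degenerate edges are marked.

**Lemma 3.1.** *Let $F\colon\xi Q\to M$ be admissible, let $A\le B$, and put $i=\varphi A$, $j=\varphi B$. Then $F(A\le B)\in W$ if and only if the corresponding map $NQ\to X$ sends the edge $(i,j)$ to a marked edge.*

*Proof.* We may assume $i<j$. Write $\approx$ between two arrows of $\xi Q$ if $F$ sends both or neither into $W$. By two-out-of-three, $(A'\le B')\approx(A''\le B'')$ whenever $A'\le A''$, $B'\le B''$, $\varphi A'=\varphi A''$ and $\varphi B'=\varphi B''$.

Let $S$ and $T$ be the smallest members of $A$ and $B$, and put $J=\{j\}$, $I=\{i,j\}$. Then $J\subset T\subset S$ and $J\subset I\subset S$. Applying the rule five times gives
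$$\begin{aligned}(A\le B)&\approx(\{S\}\le\{T,S\})\approx(\{S\}\le\{J,T,S\})\approx(\{S\}\le\{J,S\})\\&\approx(\{I,S\}\le\{J,I,S\})\approx(\{I\}\le\{J,I\}).\end{aligned}$$
The last arrow is the one that defines the marking. ∎

The lemma has two consequences.

**(M1)** $(N_\xi M)_{p,q}$ is naturally the set of maps $\Delta^p\times\Delta^q\to X$ that send every edge with constant first coordinate to a marked edge.

**(M2)** Marked edges satisfy two-out-of-three in every 2-simplex. If $W$ satisfies two-out-of-six, then so do the marked edges in every 3-simplex.

To see (M2), let $F\in X_n$ and put $C_i=\{\{a,\dots,n\}:a\le i\}$. Then $C_0\le\dots\le C_n$ and $\varphi C_i=i$. So the edge $(i,j)$ of $F$ is marked exactly when $F(C_i\le C_j)\in W$.

**Lemma 3.2.** *Suppose $X$ is a quasi-category. Then every marked edge is an equivalence. The converse holds if and only if $W$ satisfies two-out-of-six.*

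*Proof.* A marked edge is a functor $e\colon\xi[1]\to W$. Any function $f\colon[2]\to[1]$, monotone or not, induces a monotone map $\xi f\colon\xi[2]\to\xi[1]$ by taking images. The composite $e\circ\xi f$ lands in $W$, so it is a 2-simplex of $X$. The functions $(0,1,0)$ and $(1,0,1)$ exhibit an inverse of $e$.

Assume two-out-of-six, and let $e$ be an equivalence with inverse $e'$. The inclusion $\Delta^{\{0,1,2\}}\cup\Delta^{\{1,2,3\}}\subset\Delta^3$ is inner anodyne. Hence there is a 3-simplex with consecutive edges $e',e,e'$ whose edges $(0,2)$ and $(1,3)$ are degenerate. By (M2), $e$ is marked.

Conversely, assume that all equivalences are marked. Precomposition with $\varphi$ defines a map $NM\to X$, which sends a morphism to a marked edge exactly when it lies in $W$. So $W$ is the preimage of the isomorphisms under a functor from $M$ to the homotopy category of $X$. Therefore it satisfies two-out-of-six. ∎

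**Lemma 3.3.** *Let $F\colon H^n_k\to M$ be a functor, with $n\geq 1$.*

1. *A cone on $F$ determines an extension of $F$ to $\xi[n]$. If $F$ lands in $W$ and the cone is rooted somewhere, the extension lands in $W$.*
2. *If $0<k<n$ and $F$ is admissible, then $F$ has an admissible extension to $\xi[n]$ if and only if it is rooted at $\mathbf 0$.*

*Proof.* Put $D=[n]\setminus\{k\}$, and let $K\subset\xi[n]$ consist of the chains that do not have $D$ as a member. Its elements are the $A\in H^n_k$, the chains $A^+=A\cup\{[n]\}$ for $A\in H^n_k$, and $b=\{[n]\}$. An extension $\bar F$ of $F$ to $K$ is the same as a zigzag $c\to G\leftarrow F$, where $c=\bar F(b)$ and $G(A)=\bar F(A^+)$.

The self-map of $\mathrm{sd}[n]$ that sends $D$ to $[n]$ and fixes everything else is monotone. It induces a retraction $r\colon\xi[n]\to K$. So a cone gives an extension $\bar Fr$. The second assertion of (1) follows from two-out-of-three, because $H^n_k$ is connected.

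For (2), note that $\varphi A^+=\varphi A$ and $\varphi b=0$. Thus an admissible extension restricts to a cone rooted at $\mathbf 0$.

Conversely, take such a cone. By two-out-of-three, $G$ is admissible. If $\varphi A=0$, then $A\le A\cup\mathbf 0\ge\mathbf 0$ is a zigzag in $H^n_k\cap\varphi^{-1}(0)$, and therefore $\lambda_A\in W$. Hence $\bar F$ is admissible. Since $k>0$, we have $\min D=0=\min[n]$. So $\varphi r=\varphi$, and $\bar Fr$ is admissible. ∎

*Proof of Theorem C(i).* Lemma 3.3(2) gives (b)⇔(c).

Assume (b). By Lemma 3.2, the marked edges are exactly the equivalences. By (M1) and (JT2), $N_\xi M$ is a complete Segal space.

Assume (a) and write $Y=N_\xi M$. By (JT1), $X$ is a quasi-category. Let $e$ be an equivalence in $X$. The 2-simplices exhibiting its inverse are vertices of $Y_2$, so $e$ is a homotopy equivalence in the Segal space $Y$ in the sense of [Re]. By completeness, $e$ lies in the same component of $Y_1$ as a degenerate edge of $X$.

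By (M1), an edge of $Y_1$ is a square in $X$ with two opposite sides marked, and its endpoints are the other two sides. By (M2), one of these endpoints is marked if and only if the other is. So $e$ is marked, and Lemma 3.2 gives two-out-of-six. ∎

## 4. The transport axiom implies fibrancy

Two facts need no axiom. Constant functors are rooted everywhere. If $F\to F'$ is an objectwise weak equivalence and $F'$ is rooted at $p$, then so is $F$.

**Proposition 4.1.** *Let $0\le k<n$, and assume (T) for $P=H^n_k$. Then every admissible $F\colon H^n_k\to M$ is rooted at $\mathbf 0$.*

*Proof.* Write $L=L^n_k$ and $H=H^n_k$. We consider monotone maps $f\colon L\to L$ with $0\in f(\{0\})$. Call such a map *good* if $F\circ\mathrm{sd}f$ is rooted at $\mathbf 0$.

*Claim.* Let $f,g$ be two such maps, with $f\subset g$ pointwise or $g\subset f$ pointwise. Suppose $\min g(S)\le\min f(S)$ for all $S$. If $g$ is good, then $f$ is good.

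We first reduce to the case where $f$ and $g$ differ at one element. Among the elements where they differ, choose $S$ maximal if $f\subset g$, and minimal if $g\subset f$. Changing the value of $f$ at $S$ to $g(S)$ gives a monotone map $f'$. Both pairs $(f,f')$ and $(f',g)$ satisfy the inclusion and minimum conditions of the claim, so induction gives the reduction.

Suppose then that $f$ and $g$ differ only at $S$. For $A\in H$, the set $h(A)=f(A)\cup g(A)$ is a chain in $L$. Indeed, if $S\in A$, then $g(S)$ is comparable with $f(S)$, and with $f(S')=g(S')$ for every other $S'\in A$. We obtain a monotone map $h\colon H\to H$ and natural transformations
$$F\circ\mathrm{sd}\,g\longrightarrow F\circ h\longleftarrow F\circ\mathrm{sd}f .$$
We have
$$\varphi(h(A))=\max\{\varphi(f(A)),\varphi(g(A))\}=\varphi(f(A)),$$
so the right arrow is an objectwise weak equivalence. The left arrow is a weak equivalence at $\mathbf 0$, because $\varphi(g(\mathbf 0))=\varphi(h(\mathbf 0))=0$. By (T), $F\circ h$ is rooted at $\mathbf 0$, and hence so is $F\circ\mathrm{sd}f$. This proves the claim.

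Now put
$$f_0(S)=S,\qquad f_1(S)=S\cup\{k\},\qquad f_2(S)=(S\cup\{k\})\cap[k],\qquad f_3(S)=[k].$$
These are monotone self-maps of $L$, since $k<n$, and $0\in f_i(\{0\})$ for each $i$. Pointwise,
$$f_0\subset f_1\supset f_2\subset f_3,\qquad \min f_0\ge\min f_1=\min f_2\ge\min f_3 .$$
The constant map $f_3$ is good. Three applications of the claim show that $f_0=\mathrm{id}$ is good. ∎

**Corollary 4.2.** *Assume (T) for all the posets $H^n_k$. Then $W$ is Thomason fibrant, and $M$ is Barwick–Kan fibrant if and only if it satisfies two-out-of-six.*

*Proof.* The second statement follows from Proposition 4.1 and Theorem C(i).

For the first, we must extend every $F\colon H^n_k\to W$ to a functor $\xi[n]\to W$. Permutations of $[n]$ act on $\xi[n]$ and permute the horns, so we may take $k=0$. As a functor to $M$, $F$ is admissible. Apply Proposition 4.1 and Lemma 3.3(1). ∎

*Proof of Theorem C(ii).* The stated condition is (T) for the relative category $(C,C)$ and the stated posets, which include all $H^n_k$. By Corollary 4.2, it is sufficient.

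Conversely, let $C$ be Thomason fibrant. Let $\Sigma$ be the simplicial complex, embedded as a proper subcomplex of some $\Delta^d$, so that $NP=\mathrm{Sd}^2\Sigma$. The given zigzag shows that $NF'$ is null-homotopic. Since $\mathrm{Ex}^2$ is naturally weakly equivalent to the identity, the adjoint map
$$\Sigma\to\mathrm{Ex}^2\mathrm{Sd}^2\Sigma\to\mathrm{Ex}^2NC$$
is null-homotopic too. Its target is Kan, so it extends to $\Delta^d$. Thus $F'$ extends to a functor $E\colon\xi[d]\to C$. Take $G'(A)=E(A\cup\{[d]\})$ and $c'=E(\{[d]\})$. ∎

## 5. Verifying the transport axiom

For a functor $F$ on a poset, write $F_{qq'}$ for the image of $q\le q'$.

### 5.1. Cases (1) and (2)

We treat both cases through a weaker hypothesis.

**Definition 5.1.** A weak equivalence $v\colon E\to Y$ is *pullable* if there are

- a functor $v^*\colon M/Y\to M/E$,
- weak equivalences $\varepsilon_Z\colon v^*Z\to Z$ over $Y$, natural in $Z\in M/Y$, and
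- maps $\eta_Z\colon Z\to v^*Z$ over $E$, natural in $Z\in M/E$, with $\varepsilon_Z\eta_Z=\mathrm{id}_Z$.

Here objects over $E$ are regarded as objects over $Y$ through $v$.

Dually, a weak equivalence $u\colon A\to E$ is *pushable* if there are a functor $u_*\colon A/M\to E/M$, natural weak equivalences $\iota_Z\colon Z\to u_*Z$ under $A$, and, for $Z\in E/M$, natural maps $\rho_Z\colon u_*Z\to Z$ under $E$ with $\rho_Z\iota_Z=\mathrm{id}_Z$.

In case (1), $v$ is pullable: take the pullback functor with its counit and unit. Dually, $u$ is pushable.

A *3-arrow calculus* [DHKS, 36.1] consists of subcategories $U,V\subset W$ with the following properties.

- Weak equivalences factor functorially as $vu$ with $u\in U$, $v\in V$.
- Every cospan $Z\xrightarrow{g}Y\xleftarrow{v}E$ with $v\in V$ is completed to a commutative square by a span $Z\xleftarrow{v'}R(g,v)\to E$, functorially in the cospan. Here $v'\in V$, and $v'$ is an isomorphism whenever $v$ is.
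- The dual condition holds for $U$.

Each $v\in V$ is then pullable. Put $v^*Z=R(g,v)$ and $\varepsilon=v'$. For $t\colon Z\to E$, the map of cospans $(\mathrm{id}_Z,v,\mathrm{id}_E)$ induces
$$\eta_Z\colon Z\cong R(t,\mathrm{id}_E)\to R(vt,v).$$
This map is natural, lies over $E$, and is a section of $\varepsilon_Z$. Dually, each $u\in U$ is pushable.

**Lemma 5.2.** *Let $c\xrightarrow{\lambda}G\xleftarrow{w}F$ be a cone rooted at $p$, and let $s\in P$. Suppose $w_s=vu$ with $v\colon E\to G(s)$ pullable. Then $F$ has a cone $c'\to G'\xleftarrow{w'}F$, rooted at $p$, with $G'(s)=E$ and $w'_s=u$.*

*Proof.* Adjoin a least element $\bot$ to $P$, and regard $(c,G,\lambda)$ as one functor $G$ with $G(\bot)=c$. For $q<s$, including $q=\bot$, the object $G(q)$ lies over $G(s)$. Define objects $G'(q)$ and weak equivalences $e_q\colon G'(q)\to G(q)$ by
$$(G'(q),e_q)=\begin{cases}(v^*G(q),\ \varepsilon)&q<s,\\ (E,\ v)&q=s,\\ (G(q),\ \mathrm{id})&q\not\le s.\end{cases}$$
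On $\{q\le s\}$, the functor $v^*$ and the structure maps to $E$ make $G'$ a functor and $e$ a natural transformation. For $q\le q'$ with $q'\not\le s$, put $G'_{qq'}=G_{qq'}e_q$. Since $\{q\le s\}$ is downward closed, $G'$ is then a functor on $P\cup\{\bot\}$, and $e\colon G'\to G$ is natural.

For $q<s$ in $P$, regard $F(q)$ as an object over $E$ through $uF_{qs}$. Then $w_q$ is a map over $G(s)$, and we put
$$w'_q=v^*(w_q)\,\eta_{F(q)} .$$
Put $w'_s=u$, and $w'_q=w_q$ for $q\not\le s$. Naturality of $\varepsilon$ and the identity $\varepsilon\eta=\mathrm{id}$ give $e_qw'_q=w_q$ for all $q\in P$.

The maps $w'_q$ for $q<s$ are natural in $q$ and lie over $E$. So $w'$ is natural on $\{q\le s\}$. For $q\le q'$ with $q'\not\le s$, we have
$$G'_{qq'}w'_q=G_{qq'}w_q=w'_{q'}F_{qq'} .$$
Thus $w'$ is natural. By two-out-of-three, all $w'_q$ and the map $G'_{\bot p}$ are weak equivalences. Take $c'=G'(\bot)$. ∎

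**Proposition 5.3.** *If every weak equivalence factors as $vu$ with $u$ pushable and $v$ pullable, then (T) holds.*

*Proof.* Let $\alpha\colon F\to F'$ and $p$ be as in (T). For an upward closed subset $I\subset P$, let $F^I$ be the functor equal to $F'$ on $I$ and to $F$ outside $I$, with $F^I_{qq'}=\alpha_{q'}F_{qq'}$ for $q\notin I$, $q'\in I$. Enlarge $I$ from $\emptyset$ to $P$ one element at a time. This factors $\alpha$ into transformations, each having one component $\alpha_s$ and all other components identities. So we may assume that $\alpha$ is the identity away from a single element $s$.

By Lemma 5.2, $F$ has a cone $c\xrightarrow{\lambda}G\xleftarrow{w}F$, rooted at $p$, in which $u=w_s\colon F(s)\to G(s)$ is pushable. Regard $Z=F'(s)$ as an object under $F(s)$ through $\alpha_s$.

We construct $G'$, $\beta\colon G\to G'$ and $w'\colon F'\to G'$. Away from $s$, put $G'=G$, $\beta=\mathrm{id}$ and $w'=w$. At $s$, put $G'(s)=u_*Z$ and $w'_s=\iota_Z$, and let $\beta_s\colon G(s)\to u_*Z$ be the structure map. Then $\beta_sw_s=w'_s\alpha_s$.

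For $q<s$, put $G'_{qs}=\beta_sG_{qs}$. For $q>s$, the object $G(q)$ lies under $G(s)$, and $t_q=w_qF'_{sq}\colon Z\to G(q)$ is a map under $F(s)$. Put
$$G'_{sq}=\rho_{G(q)}\,u_*(t_q).$$
Naturality of $\rho$ gives $G_{qq'}G'_{sq}=G'_{sq'}$ for $s<q\le q'$. Since $G'_{sq}$ lies under $G(s)$, we also have $G'_{sq}\beta_s=G_{sq}$. Hence $G'$ is a functor and $\beta$ is natural.

Naturality of $w'$ follows from
$$G'_{sq}w'_s=\rho_{G(q)}\iota_{G(q)}t_q=w_qF'_{sq}\quad(q>s),$$
$$G'_{qs}w_q=\beta_sw_sF_{qs}=w'_sF'_{qs}\quad(q<s).$$

So $w'$ is an objectwise weak equivalence and $\beta w=w'\alpha$. Since $\alpha_p\in W$, two-out-of-three gives $\beta_p\in W$. Therefore $c\xrightarrow{\beta\lambda}G'\xleftarrow{w'}F'$ is rooted at $p$. ∎

For the rest of this section, fix a cone $c\xrightarrow{\lambda}G\xleftarrow{w}F$ rooted at $p$, and a map $\alpha\colon F\to F'$ with $\alpha_p\in W$.

### 5.2. Case (3)

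We use the following standard properties of a category of cofibrant objects, dual to those in [Br, Part I]. Finite coproducts exist, and their inclusions are cofibrations. Cofibrations are closed under composition. Pushouts of cofibrations exist and are cofibrations. Every map factors as a cofibration followed by a weak equivalence. Pushouts of weak equivalences along cofibrations are weak equivalences.

Every map $A\to B$ in $M^P$ factors as an objectwise cofibration followed by an objectwise weak equivalence. To see this, run through the elements $s\in P$ in the order of a linear extension. At $s$, factor $A(s)\to B(s)$ as $A(s)\rightarrowtail E\xrightarrow{\sim}B(s)$, and replace $A(q)$ by $A(q)\sqcup_{A(s)}E$ for all $q\ge s$. This replaces $A$ by an objectwise cofibration over $B$, and leaves the values at earlier elements unchanged.

Factor $(\alpha,\mathrm{id})\colon F\sqcup F'\to F'$ in this way, through a diagram $Z$. Then $i\colon F\to Z$ is an objectwise cofibration, $i_p\in W$, and $F'\to Z$ is an objectwise weak equivalence. Put $G'=G\sqcup_FZ$. The map $Z\to G'$ is an objectwise weak equivalence, so $G(p)\to G'(p)$ lies in $W$ by two-out-of-three. Thus $c\to G'\leftarrow F'$ is a cone rooted at $p$.

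### 5.3. Case (4)

A *left calculus of fractions* [GZ] has two axioms. First, for $w\in W$ and $f$ with the same source, there are $w'\in W$ and $f'$ with $f'w=w'f$. Second, if $fw=gw$ with $w\in W$, then $w'f=w'g$ for some $w'\in W$.

Assume these. As in Proposition 5.3, it suffices to construct $\beta\colon G\to G'$ and an objectwise weak equivalence $w'\colon F'\to G'$ with $\beta w=w'\alpha$. We proceed along a linear extension of $P$.

At $s$, the first axiom gives a weak equivalence $w'_s\colon F'(s)\to Z$ and a map $\beta_s\colon G(s)\to Z$ with $\beta_sw_s=w'_s\alpha_s$. We may *enlarge* $Z$, meaning that we postcompose all maps into $Z$ with a weak equivalence. For each $q<s$, the first axiom gives, after enlarging $Z$, a map $g_q\colon G'(q)\to Z$ with $g_qw'_q=w'_sF'_{qs}$. It remains to arrange
$$g_{q'}G'_{qq'}=g_q\quad(q<q'<s),\qquad g_q\beta_q=\beta_sG_{qs}\quad(q<s).$$
These finitely many equations hold after precomposition with $w'_q$ and $w_q$, respectively. By the second axiom, they hold after enlarging $Z$. Put $G'(s)=Z$ and $G'_{qs}=g_q$.

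For a right calculus, we use the dual axioms. Repeated use of the first gives a weak equivalence $t\colon c'\to c$ and maps $\mu_q\colon c'\to F(q)$ with $w_q\mu_q=\lambda_qt$ for all $q$. The maps $F_{qq'}\mu_q$ and $\mu_{q'}$ agree after postcomposition with $w_{q'}$. By the second axiom, $\mu$ becomes natural after precomposing with a further weak equivalence. Since $\mu_p\in W$, the cone $c'\xrightarrow{\alpha\mu}F'\xleftarrow{\mathrm{id}}F'$ is rooted at $p$.

### 5.4. Fibration categories and subcategories

Fibrancy of fibration categories is Meier's theorem. We check that it too is an instance of (T). For a fibration category in his sense, which includes two-out-of-six, the following facts are known.

- There is an objectwise weak equivalence $j\colon F'\to R$ with $R$ Reedy fibrant. The limit $\ell=\lim R$ exists and is fibrant, and its limit cone induces a bijection $\mathrm{Ho}(M)(c,\ell)\cong\mathrm{Ho}(M^P)(c,R)$. See [Ci1, Proposition 2.6] and [Me, §3].
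- Every map $c\to\ell$ in $\mathrm{Ho}(M)$ is an isomorphism $c\cong c'$ in $\mathrm{Ho}(M)$ followed by a map $c'\to\ell$ of $M$. This follows from fibrant replacement and Brown's description of the homotopy category [Br].
- A map of $M$ that is invertible in $\mathrm{Ho}(M)$ lies in $W$ [RB, Theorem 7.2.7].

Apply the first two facts to $j\alpha w^{-1}\lambda$, whose component at $p$ is invertible in $\mathrm{Ho}(M)$. We get a cone $c'\to R\leftarrow F'$, which is rooted at $p$ by the third fact.

Finally, every object in a rooted cone on $F'$ is weakly equivalent to a value of $F'$. So (T) passes to homotopically full subcategories. Together with Corollary 4.2, this proves Theorem B, and hence Theorem A. ∎

## 6. Proof of Theorem D

An *$m$-arrow contraction* of $F\colon P\to C$ is a functor $h\colon P\times Z_m\to C$ with $h(-,0)=F$ and $h(-,m)$ constant. A contraction can be lengthened by adding identities. We have $Z_1=[1]$ and $\mathrm{sd}\,Z_m\cong Z_{2m}$, so $\mathrm{sd}^j[1]\cong Z_{2^j}$.

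By adjunction, $\mathrm{Ex}^nNC$ is Kan if and only if every functor $\mathrm{sd}^{n-1}L^d_k\to C$ extends to $\mathrm{sd}^n[d]$.

**Lemma 6.1.** *Let $n\ge1$. If $F\colon\mathrm{sd}^{n-1}L^d_k\to C$ has a $2^{n-1}$-arrow contraction $h$, then $F$ extends to $\mathrm{sd}^n[d]$.*

*Proof.* Put $L=L^d_k$, $m=n-1$ and $e=2^m$. The poset $L^+=L\cup\{[d]\}$ is a retract of $\mathrm{sd}[d]$, as in Lemma 3.3. So it suffices to extend $F$ to $\mathrm{sd}^mL^+$.

Define $\infty_j\in\mathrm{sd}^jL^+$ by $\infty_0=[d]$ and $\infty_{j+1}=\{\infty_j\}$. Define monotone retractions
$$r_j\colon\mathrm{sd}^jL^+\setminus\{\infty_j\}\to\mathrm{sd}^jL,\qquad r_0=\mathrm{id},\quad r_{j+1}(A)=r_j(A\setminus\{\infty_j\}).$$
The map $L^+\to[1]$ sending $L$ to $0$ and $\infty_0$ to $1$ induces $\tau\colon\mathrm{sd}^mL^+\to Z_e$. It sends $\mathrm{sd}^mL$ to $0$ and $\infty_m$ to $e$.

Away from $\infty_m$, define the extension as $h\circ(r_m,\tau)$. Send $\infty_m$ to the constant value of $h(-,e)$. Send an arrow between $x$ and $\infty_m$ to the image under $h$ of the arrow between $(r_mx,\tau x)$ and $(r_mx,e)$. The element $\infty_m$ is maximal if $m=0$ and minimal otherwise, and $h(-,e)$ sends all arrows to identities. Hence this assignment is a functor. ∎

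*Proof of (i).* For $x\in Z$ and $0\le j\le2^{n-1}$, let $h(x,j)$ be the integer nearest to $x$ in the interval from $j$ to $2^n-j$. For fixed $j$, this map fixes or collapses each arrow of $Z$. When $j$ increases by one, the value stays fixed, moves from $j$ to $j+1$, or moves from $2^n-j$ to $2^n-j-1$. Since $x\mapsto2^n-x$ is an automorphism of $Z$, it follows that $h\colon Z\times Z_{2^{n-1}}\to Z$ is monotone.

Thus $\mathrm{id}_Z$, and hence every functor into $Z$, has a $2^{n-1}$-arrow contraction. By Lemma 6.1, $\mathrm{Ex}^nNZ$ is Kan.

In a connected Kan complex, there is an edge from any vertex to any other. An edge of $\mathrm{Ex}^jNC$ is a functor $Z_{2^j}\to C$. A functor between fences sends consecutive integers to equal or consecutive integers. So no functor $Z_{2^{n-1}}\to Z$ joins $0$ to $2^n$. A functor $Z_{2^n}\to Z^{op}$ joining $0$ to $2^n$ would be the identity on objects, which is not monotone. This proves both negative statements. ∎

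*Proof of (ii).* Fix $n\ge2$. Let $\sigma_d$ say that all $d$-dimensional horns in $\mathrm{Ex}^nNC$ have fillers. This is a finite set of extension conditions between finite posets, so it is a first-order sentence about $C$. If the class were finitely axiomatizable, then by the compactness theorem finitely many of the $\sigma_d$ would imply all of them.

For $a\ge3$, let $B_a$ be the poset of proper nonempty subsets of $\{1,\dots,a\}$. Let $F\colon P\to B_a$ be monotone, with $|P|<a$. There is an $i$ such that the complement of $\{i\}$ is not a value of $F$. Then
$$F\subset F\cup\{i\}\supset\{i\}$$
is a 2-arrow contraction. By Lemma 6.1, any given finite set of the $\sigma_d$ holds in $B_a$ for large $a$.

On the other hand, $\mathrm{Ex}^nNB_a\simeq S^{a-2}$ has finitely many simplices in each degree, and $\pi_{a-2}=\mathbb Z$. In a Kan complex, each element of this group would be represented by a simplex. So $\mathrm{Ex}^nNB_a$ is never Kan, and the class is not finitely axiomatizable.

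The last assertion follows because injectivity with respect to a functor between finitely presentable categories is a first-order sentence. ∎

**Example 6.2.** In Theorem A(3), the assumption that all objects are cofibrant cannot be dropped. Let $M$ be $Z_4$ with a terminal object $*$ adjoined, and let $W=Z_4\sqcup\{*\}$. Take as fibrations the identities and all maps between objects of $\{1,2,3,*\}$.

These four objects are closed under pullbacks in $M$, and pullback among them preserves weak equivalences. Two-out-of-six holds. The weak equivalences $0\to1$ and $4\to3$ supply the required factorizations. So $M$ is a fibration category in the sense of [Me].

Its opposite is a cofibration category. By Theorem D(i), $W^{op}$ is not Thomason fibrant, so $M^{op}$ is not Barwick–Kan fibrant. Thus Meier's theorem does not extend to all cofibration categories, and Barwick–Kan fibrancy is not self-dual.
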